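\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\Zt}{\widetilde Z}
\title{The dimer-loop model is deconfined at fugacity $2$ on the square
lattice and $2\cos(2\pi/9)$ on the honeycomb lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
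We cover the square or honeycomb lattice by disjoint dimers of weight $w$
and loops of weight $1$. Kundu and Damle found numerically that this model
has a confinement transition, at $w=2.000(1)$ on the square lattice and at
$w=1.5321(2)$ on the honeycomb lattice. We prove that a transition exists.
The model has an exactly conserved current at
\[
 w=2\qquad\text{and}\qquad w=2\cos(2\pi/9)=1.53208\ldots,
\]
respectively. At these values, in every simply connected domain, the
correlation of two half-vortices has a lower bound of order $1/r$ somewhere
at each odd distance $r$ from an interior source. It decays exponentially
for $w>3$ and $w>2$, respectively. The threshold is therefore at least the
displayed value, which agrees with the simulations in every reported digit.
The current is built from the turning of a path at the vertices of one
sublattice, and it exists for every loop weight in $[0,2]$. For $w\le1$ we
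also show that half-integer flux has probability at least $1/2$ on an
infinite family of tori. We do not prove the matching upper bound on the
threshold.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A dimer-loop cover of a graph is a partition of its vertices into edges,
called dimers, and simple cycles, called loops. Give each dimer weight
$w>0$ and each loop weight $1$. The limit $w\to\infty$ is the dimer model,
and the limit $w\to0$ is the fully packed $O(1)$ loop model. Kundu and
Damle~\cite{KD} introduced this interpolation on the square and honeycomb
lattices to describe magnetization plateaux of spin-$1$ antiferromagnets
on the planar pyrochlore and kagome lattices.

They asked whether the two limits belong to different phases, and their
simulations show that they do. For large $w$ the loops are short, the two
ends of an open string are bound together, and the flux around a torus is
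an integer. Below a threshold the loops are long, the ends of a string have
a power-law correlation, and half-integer flux appears. Pandey, Kundu and
Damle~\cite{PKD} found similar transitions on non-bipartite lattices.
Pandey and Damle~\cite{PD} developed an Ising scaling theory for them.

These findings rest on Monte Carlo data and effective field theory. We know
of no proof of the transition and no formula for its location. The closest
rigorous result concerns $w=0$ on the honeycomb lattice. There Glazman and
Rey~\cite{GR} proved that every non-frozen ergodic Gibbs measure has either
infinitely many loops around each face or a unique bi-infinite path.

We prove that the transition exists, and we bound the threshold from below
by an algebraic number that matches the simulations.

\subsection{The dimer-loop model}

Let $\GG$ be the square or honeycomb lattice in its regular embedding, and
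let $d\in\{4,3\}$ be its degree. Color the two sublattices black and white.
Write $|x-y|$ for graph distance and $B_r(a)$ for the closed ball of
radius $r$ about $a$.

We allow a loop weight $n\in[0,2]$. For a finite vertex set $D$, regarded
as an induced subgraph, put
\begin{equation}\label{eq:Z}
 Z(D)=\sum_{\omega}w^{\#\text{dimers of }\omega}\,
                   n^{\#\text{loops of }\omega},
\end{equation}
where $\omega$ runs over the covers of $D$, and $Z(\varnothing)=1$. The
model of~\cite{KD} has $n=1$. The double-dimer model has $n=2$ and $w=1$.

Call $D$ \emph{tileable} if it has a perfect matching. Then $Z(D)>0$, and
the weights in~\eqref{eq:Z} define a probability measure $\PP_D$. Call $D$
\emph{simply connected} if every vertex of $\GG$ enclosed by a cycle of $D$
belongs to $D$.

Define $\kappa\in[\frac12,1]$ by $n=-2\cos\pi\kappa$, and set
\begin{equation}\label{eq:wstar}
 w_*=\sum_{j=1}^{d-1}e^{\ii\kappa(\pi-2\pi j/d)}
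 =\begin{cases}
   1+2\cos(\pi\kappa/2)=1+\sqrt{2-n},&d=4,\\
   2\cos(\pi\kappa/3),&d=3.
  \end{cases}
\end{equation}
On the honeycomb lattice $w_*$ is the largest root of $w^3-3w+n=0$. On both
lattices $1\le w_*\le d-1$. For $n=1$ we have $\kappa=2/3$, and the values
compare with the simulations as follows.
\begin{center}
\begin{tabular}{lll}
\hline
Lattice & $w_*$ at $n=1$ & Threshold measured in~\cite[Fig.~5]{KD}\\
\hline
square & $2$ & $2.000(1)$\\
honeycomb & $2\cos(2\pi/9)=1.53208\ldots$ & $1.5321(2)$\\
\hline
\end{tabular}
\end{center}

\subsection{Half-vortices and the main theorem}

\begin{definition}[Strings and half-vortices]
A \emph{string} is a self-avoiding path $\gamma=(v_1,u_1,\ldots,v_k,u_k)$
with all $v_i$ white and all $u_i$ black. Write $k(\gamma)=k$. Its two ends
are called \emph{half-vortices}. For a white vertex $a$ and a black vertex
$u$ of a tileable set $D$, the \emph{half-vortex correlation} is
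\[
 G_D(a,u)=\sum_{\gamma:a\to u}\frac{Z(D\setminus\gamma)}{Z(D)},
\]
where the sum is over the strings in $D$ from $a$ to $u$.
\end{definition}

Let $E_\gamma$ be the event that $v_1u_1,\ldots,v_ku_k$ are all dimers.
Then
\begin{equation}\label{eq:string-dimers}
 \frac{Z(D\setminus\gamma)}{Z(D)}=w^{-k(\gamma)}\,\PP_D(E_\gamma).
\end{equation}

\begin{theorem}[Deconfinement and confinement]\label{thm:main}
Let $0\le n\le2$, let $D$ be tileable, and let $a\in D$ be white.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item Let $w=w_*$ and let $D$ be simply connected. For every odd $r$ with
$B_r(a)\subset D$,
\begin{equation}\label{eq:lower}
 \sum_{|u-a|=r}G_D(a,u)\ge\frac1{2(d-1)}.
\end{equation}
\item Let $w=w_*$ and $n<2$. Let $D$ be a rectangle of the square lattice
with at least two rows and two columns, and let $a$ lie on its outer cycle
$\partial D$. Then
\begin{equation}\label{eq:boundary}
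 \sum_{u\in\partial D}G_D(a,u)\le\frac2{\sqrt{2-n}}.
\end{equation}
\item Let $w>d-1$. For every $r\ge1$,
\begin{equation}\label{eq:upper}
 \sum_{|u-a|\ge r}G_D(a,u)
 \le\frac1{w-d+1}\Bigl(\frac{d-1}{w}\Bigr)^{(r-1)/2}.
\end{equation}
\end{enumerate}
\end{theorem}

There are $dr$ vertices at distance $r$ from $a$. Thus~\eqref{eq:lower}
gives a vertex $u$ at that distance with $G_D(a,u)\ge1/(24r)$.
Corollary~\ref{cor:gibbs} extends the bound to infinite volume.

Fix any family of tileable simply connected sets that contains arbitrarily
large balls, for instance the even squares when $d=4$. Say that
half-vortices are \emph{confined at $w$} if
$G_D(a,u)\le Ce^{-c|u-a|}$ for some $C,c>0$, uniformly over the family. Let
$w_c$ be the infimum of those $w_0$ for which they are confined at every
$w>w_0$. Parts (i) and (iii) give the following.

\begin{corollary}[The transition]\label{cor:transition}
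For every such family, $w_*\le w_c\le d-1$. For the model of Kundu and
Damle,
\[
 2\le w_c\le3\quad(d=4),\qquad\qquad
 2\cos(2\pi/9)\le w_c\le2\quad(d=3).
\]
\end{corollary}

We conjecture that $w_c=w_*$ for squares, and more generally for domains
whose boundary imposes no tilt. We do not prove this. For $n=1$ our results
say nothing about $1<w<w_*$ or $w_*<w\le d-1$, and we do not address the
Ising exponents predicted in~\cite{PD}.

\subsection{Winding loops and fractional flux}

Let $\Lambda_1$ be the group of color-preserving translations of $\GG$. A
\emph{torus} is a quotient $\TT=\GG/\Lambda$ by a subgroup
$\Lambda\subset\Lambda_1$ of finite index. We assume that its shortest
non-contractible cycle has length $\ell\ge4$. Write
$\TT_L=\GG/L\Lambda_1$. For $d=4$ this torus has periods $(L,L)$ and
$(L,-L)$.

Let $N$ be the number of non-contractible loops of a cover of $\TT$. The
cover has half-integer flux in the sense of~\cite{KD} exactly when $N$ is
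odd (Section~\ref{subsec:sectors}).

\begin{theorem}[Fractional flux]\label{thm:torus}
Let $n=1$.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item If $w=w_*$, then on every torus
\[
 \EE_\TT\bigl[2^N\one_{\{N\text{ odd}\}}\bigr]\ge\PP_\TT\{N=0\}.
\]
In particular $\EE_\TT[2^N]\ge4/3$.
\item Let $0<w\le1$. Assume that $L$ is odd if $d=4$, and that $L$ is not
divisible by $3$ if $d=3$. Then $\PP_{\TT_L}\{N\text{ odd}\}\ge1/2$.
\item If $w>d-1$, then on every torus
\[
 \log\EE_\TT[2^N]\le
 \frac{|\TT|}{w-d+1}\Bigl(\frac{d-1}{w}\Bigr)^{\ell/2-1}.
\]
\end{enumerate}
\end{theorem}

On the tori of part (ii), half-integer flux therefore has probability at
least $1/2$ for $w\le1$ and exponentially small probability for $w>d-1$.
The arithmetic condition is needed in our proof, and it excludes the tori
simulated in~\cite{KD}.

\subsection{Proof structure}

\paragraph{(A) Turning at the black vertices (Section~\ref{sec:turning}).}
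A contractible loop in a cover encloses as many black vertices as white
ones. Its black vertices then account for exactly half of its total
turning (Lemma~\ref{lem:half-turn}).

\paragraph{(B) A conserved current (Section~\ref{sec:current}).}
We give a string a phase that depends only on its turns at black vertices.
The weight $-w$ for a backward step cancels the dimers, and the relation
$n=-2\cos\pi\kappa$ cancels the loops. At $w=w_*$ the resulting current has
a single source (Proposition~\ref{prop:current}).

\paragraph{(C) Consequences of conservation
(Sections~\ref{sec:half-vortices} and~\ref{subsec:vanishing}).}
The current must cross every contour around its source, which
gives~\eqref{eq:lower}. On the boundary of a rectangle its phases lie in a
half-plane, which gives~\eqref{eq:boundary}. On a torus it has no exit, so
a twisted partition function vanishes.

\paragraph{(D) Small and large fugacity
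(Sections~\ref{subsec:sectors}--\ref{sec:peierls}).}
For $w\le1$ the flux distribution is log-concave, and a reflection compares
integer with half-integer sectors. For $w>d-1$ we count alternating paths.

\paragraph{Relation to the loop $O(n)$ model.}
The current is a parafermionic observable of the kind introduced by
Smirnov~\cite{Smirnov}. Duminil-Copin and Smirnov~\cite{DCS} used one to
find the connective constant of the honeycomb lattice. Duminil-Copin,
Glazman, Peled and Spinka~\cite{DGPS} used one to prove that the loop
$O(n)$ model, $1\le n\le2$, has macroscopic loops at Nienhuis'
point~\cite{Nienhuis}. We take from these works the cancellation of a loop
against its two traversals and the summation of a local relation over a
domain. Two features of the dimer-loop model are different.
\begin{enumerate}[leftmargin=*]
\item \emph{One sublattice.} Turns at white vertices carry no phase. This
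allows a single backward weight to cancel every dimer. The phase of a loop
is still topological because the model is fully packed.
\item \emph{An interior source.} The cancellation also holds for loops that
surround the start of the string. The source may therefore lie in the bulk,
and~\eqref{eq:lower} needs no correlation inequality.
\end{enumerate}

\section{Turning at the black vertices}
\label{sec:turning}

A non-backtracking walk turns at each intermediate vertex by one of the
angles $\pi-2\pi j/d$, $1\le j\le d-1$, with left turns positive. Let $T$
be the sum of these angles over the black intermediate vertices. For an
oriented cycle $\lambda$, let $T(\lambda)$ be the sum over all its black
vertices. Reversing $\lambda$ changes the sign of $T(\lambda)$.

The next lemma is a form of the familiar relation between boundary turning
and the height function of a tiling~\cite{Thurston,Kenyon}.

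\begin{lemma}\label{lem:gauss-bonnet}
Let $\Omega$ be a disk or an annulus, in the plane or in a torus, bounded
by disjoint cycles of the lattice. Orient these cycles with $\Omega$ on the
left. If the interior of $\Omega$ contains $b$ black and $b'$ white
vertices, then
\[
 \sum_{\lambda\subset\partial\Omega}T(\lambda)
 =\pi\bigl(\chi(\Omega)+b-b'\bigr),
\]
where $\chi$ is $1$ for a disk and $0$ for an annulus.
\end{lemma}

\begin{proof}
Let $T_\bullet$ and $T_\circ$ be the total turning of $\partial\Omega$ at
its black and white vertices. The Gauss--Bonnet formula gives
$T_\bullet+T_\circ=2\pi\chi(\Omega)$.

For a vertex $x\in\partial\Omega$, let $i(x)$ be the number of edges at $x$
that point into $\Omega$. The turn at $x$ is $\pi-2\pi(i(x)+1)/d$. Count
the edges inside $\Omega$ by their black ends and by their white ends:
\[
 db+\sum_{x\in\partial\Omega\text{ black}}i(x)
 =db'+\sum_{x\in\partial\Omega\text{ white}}i(x).
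\]
Each boundary cycle has equally many vertices of the two colors. Hence
$T_\bullet-T_\circ=2\pi(b-b')$. Adding the two identities proves the lemma.
\end{proof}

Define the \emph{twisted weight} of a loop by
\begin{equation}\label{eq:nu}
 \nu(\lambda)=-2\cos\bigl(\kappa T(\lambda)\bigr).
\end{equation}
It does not depend on the orientation. Let $\Zt(D)$ be the
sum~\eqref{eq:Z} with the weight $n$ of each loop replaced by its twisted
weight.

\begin{lemma}[Twisted weights in a cover]\label{lem:half-turn}
\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item If $D\subset\GG$ is simply connected, then $\Zt(D)=Z(D)$ and
$\Zt(D\setminus\gamma)=Z(D\setminus\gamma)$ for every string $\gamma$ in
$D$.
\item In a cover of a torus, every contractible loop has twisted weight
$n$, and all non-contractible loops have the same twisted weight.
\end{enumerate}
\end{lemma}

\begin{proof}
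(i) Let $\lambda$ be a loop in a cover of $D$ or of $D\setminus\gamma$. The
vertices it encloses belong to $D$. Each dimer, each other loop, and the
string $\gamma$ if present, lies entirely inside or entirely outside
$\lambda$. Each of these pieces has equally many black and white vertices.
Lemma~\ref{lem:gauss-bonnet} gives $T(\lambda)=\pm\pi$, so
$\nu(\lambda)=-2\cos\pi\kappa=n$.

(ii) A contractible loop bounds a disk, and the same argument applies. Two
disjoint non-contractible loops bound an annulus. Its interior vertices are
partitioned into dimers and loops, so $b=b'$. By
Lemma~\ref{lem:gauss-bonnet} the two values of $T$ agree up to sign.
\end{proof}

\section{A conserved current}
\label{sec:current}

In this section $D$ is any finite vertex set in $\GG$ or in a torus, and
$a\in D$ is a fixed white vertex. We work with twisted weights, for which
the conservation law is purely algebraic. Neighbors are taken in the whole
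lattice or torus.

Let $\gamma=(v_1,u_1,\ldots,v_k,u_k)$ be a string in $D$ with $v_1=a$, and
let $v$ be a neighbor of $u_k$. If $v\ne v_k$, write $\gamma v$ for the walk
$\gamma$ followed by the step to $v$. Thus $T(\gamma)$ adds the turns at
$u_1,\ldots,u_{k-1}$, and $T(\gamma v)$ also includes the turn at $u_k$. Put
\begin{equation}\label{eq:phase}
 \varphi(\gamma,v)=
 \begin{cases}
  e^{\ii\kappa T(\gamma v)},&v\ne v_k,\\
  -w\,e^{\ii\kappa T(\gamma)},&v=v_k.
 \end{cases}
\end{equation}

\begin{definition}[The current]
For a black vertex $u$ and a neighbor $v$ of $u$, set
\[
 F(u,v)=\sum_{\gamma:a\to u}\varphi(\gamma,v)\,\Zt(D\setminus\gamma),
\]
the sum being over strings in $D$. In particular $F(u,v)=0$ if $u\notin D$.
\end{definition}

\begin{proposition}[Conservation]\label{prop:current}
For every $w>0$ and every white vertex $v\in D$,
\begin{equation}\label{eq:white}
 \sum_{u\sim v}F(u,v)=-\Zt(D)\,\one_{\{v=a\}}.
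\end{equation}
For every black vertex $u\in D$,
\begin{equation}\label{eq:black}
 \sum_{v\sim u}F(u,v)
 =(w_*-w)\sum_{\gamma:a\to u}e^{\ii\kappa T(\gamma)}\Zt(D\setminus\gamma).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Black vertices.}
Fix a string ending at $u$. The $d-1$ forward steps turn by the angles
$\pi-2\pi j/d$, $1\le j\le d-1$. By~\eqref{eq:wstar} and~\eqref{eq:phase},
\[
 \sum_{v\sim u}\varphi(\gamma,v)=(w_*-w)\,e^{\ii\kappa T(\gamma)}.
\]
This proves~\eqref{eq:black}.

\emph{White vertices other than the source.}
Fix $v\ne a$. The left side of~\eqref{eq:white} is a sum over pairs
$(\gamma,\omega)$. Here $\gamma$ is a string from $a$ to a neighbor of $v$,
and $\omega$ is a cover of $D\setminus\gamma$. The pair contributes
$\varphi(\gamma,v)W(\omega)$, where $W(\omega)$ is the twisted weight of
$\omega$. Each pair is of exactly one of four types:
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
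\item $v$ lies on a dimer of $\omega$;
\item $v$ is the last white vertex of $\gamma$;
\item $v$ lies on a loop of $\omega$;
\item $v$ lies on $\gamma$ and is not its last white vertex.
\end{enumerate}

\emph{Cancellation of dimers.}
Take a pair of type (a), with dimer $vu'$. Remove this dimer from $\omega$
to obtain $\omega'$, and append $v,u'$ to $\gamma$ to obtain $\gamma'$. The
pair $(\gamma',\omega')$ has type (b). Since $v\ne a$, every pair of type
(b) arises once in this way. The turn at the white vertex $v$ is not
counted, so $T(\gamma')=T(\gamma v)$. The two contributions are
\[
 e^{\ii\kappa T(\gamma v)}\,w\,W(\omega')
 \qquad\text{and}\qquad
 -w\,e^{\ii\kappa T(\gamma v)}\,W(\omega'),
\]
and they cancel.

\emph{Cancellation of loops.}
Take a pair of type (c), with loop $\lambda\ni v$, and remove $\lambda$
from $\omega$ to obtain $\omega'$. Continue $\gamma$ to $v$ and then around
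$\lambda$, in either direction, stopping just before the return to $v$.
This gives two strings $\gamma_\pm$, and the pairs $(\gamma_\pm,\omega')$
have type (d).

Conversely, in a pair of type (d) the part of the string from $v$ onward
has at least four vertices and ends next to $v$. It closes into a loop, and
the part before $v$ is a string. So every pair of type (d) arises once.

The walk $\gamma_\pm v$ turns at every black vertex of $\lambda$. Hence
$T(\gamma_\pm v)=T(\gamma v)\pm T(\lambda)$. By~\eqref{eq:nu} the three
contributions add up to
\[
 e^{\ii\kappa T(\gamma v)}\,W(\omega')
 \bigl(\nu(\lambda)+e^{\ii\kappa T(\lambda)}+e^{-\ii\kappa T(\lambda)}\bigr)
 =0.
\]

\emph{The source.}
Let $v=a$. A string $(a,u)$ contributes $-w\,\Zt(D\setminus\{a,u\})$. A
longer string that ends next to $a$ closes into a loop $\lambda\ni a$. The
two strings that give the same loop contribute together
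\[
 2\cos\bigl(\kappa T(\lambda)\bigr)\,\Zt(D\setminus\lambda)
 =-\nu(\lambda)\,\Zt(D\setminus\lambda).
\]
In every cover of $D$ the vertex $a$ lies on exactly one dimer or loop. The
total is therefore $-\Zt(D)$.
\end{proof}

\begin{corollary}[Current through a contour]\label{cor:flux}
Let $w=w_*$ and $a\in U\subset D$. Assume that $U$ contains every vertex of
$D$ adjacent to a white vertex of $U$. Then
\begin{equation}\label{eq:flux}
 \sum_{\substack{u\in U\text{ black}\\ v\sim u,\ v\notin U}}F(u,v)=\Zt(D).
\end{equation}
\end{corollary}

\begin{proof}
Sum~\eqref{eq:black} over the black vertices of $U$, and subtract the sum
of~\eqref{eq:white} over its white vertices. By the assumption on $U$,
every nonzero term of the second sum also occurs in the first.
\end{proof}

\section{Half-vortices at the fugacity $w_*$}
\label{sec:half-vortices}

Throughout this section $w=w_*$ and $D\subset\GG$ is tileable and simply
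connected. By Lemma~\ref{lem:half-turn}(i), we may replace $\Zt$ by $Z$ in
the definition of $F$ and in~\eqref{eq:flux}.

\subsection{An interior source}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Take $U=B_r(a)$. Since $r$ is odd, the white vertices of $U$ are within
distance $r-1$ of $a$, so Corollary~\ref{cor:flux} applies. Only the black
vertices at distance exactly $r$ have a neighbor outside $U$. For every
string,
\[
 \sum_v|\varphi(\gamma,v)|=d-1+w_*\le2(d-1).
\]
Taking absolute values in~\eqref{eq:flux} gives
\[
 Z(D)\le2(d-1)\sum_{|u-a|=r}\ \sum_{\gamma:a\to u}Z(D\setminus\gamma).
\]
Divide by $Z(D)$.
\end{proof}

For $n=1$ the weights are local, so Gibbs measures on covers of $\GG$ are
defined in the usual way. Their covers may contain bi-infinite paths. In
view of~\eqref{eq:string-dimers}, the half-vortex correlation of a Gibbs
measure $\mu$ is
\[
 G_\mu(a,u)=\sum_{\gamma:a\to u}w^{-k(\gamma)}\mu(E_\gamma)\in[0,\infty].
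\]

\begin{corollary}[Infinite volume]\label{cor:gibbs}
Let $n=1$ and $w=w_*$. Every Gibbs measure $\mu$ either has a bi-infinite
path with positive probability, or satisfies
\[
 \sum_{|u-a|=r}G_\mu(a,u)\ge\frac1{2(d-1)}
\]
for every white vertex $a$ and every odd $r$.
\end{corollary}

\begin{proof}
Assume that almost surely there is no bi-infinite path. Let $D_R$ be the
union of the dimers and loops contained in $B_R(a)$. The event $\{D_R=D\}$
depends only on the edges that do not have both ends in $D$. By the Gibbs
property, the conditional law of the cover of $D_R$ given $D_R$ is
$\PP_{D_R}$.

The set $D_R$ is tileable. Every vertex outside $D_R$ is joined to infinity
by a path avoiding $D_R$: follow its dimer or loop out of $B_R(a)$, and
then move away from $a$. So $D_R$ is simply connected.

Keep only the strings contained in $D_R$, and
use~\eqref{eq:string-dimers} and~\eqref{eq:lower}. This gives
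\[
 \sum_{|u-a|=r}G_\mu(a,u)\ge\frac{\mu\{B_r(a)\subset D_R\}}{2(d-1)}.
\]
The numerator tends to $1$ as $R\to\infty$.
\end{proof}

\subsection{A boundary source}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
\emph{The sum rule.}
Take $U=D$ in Corollary~\ref{cor:flux}. A step that leaves $D$ is never a
backward step. Taking real parts gives
\begin{equation}\label{eq:sum-rule}
 \sum_{u\in\partial D}\ \sum_{\substack{v\sim u\\ v\notin D}}\
 \sum_{\gamma:a\to u}
 \cos\bigl(\kappa T(\gamma v)\bigr)\frac{Z(D\setminus\gamma)}{Z(D)}=1.
\end{equation}

\emph{The exit phases.}
We claim that $T(\gamma v)\in\{-\pi/2,0,\pi/2\}$ whenever $D\setminus\gamma$
has a cover. Enlarge $D$ by one row or column on each side, and let $C$ be
the outer cycle of the enlarged rectangle. Since $D$ has an even number of
vertices, one side length is even. Exactly two corners of $C$ are therefore
black.

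Let $a'\in C$ be a neighbor of $a$. It is black, and neither $a'$ nor $v$
is a corner of $C$. Close $\gamma v$ into a cycle $\lambda$ by following
$C$ counterclockwise from $v$ to $a'$ and then stepping to $a$. This cycle
is counterclockwise. The vertices it encloses belong to
$D\setminus\gamma$, and they are a union of dimers and loops of any cover
of $D\setminus\gamma$. Lemma~\ref{lem:gauss-bonnet} gives $T(\lambda)=\pi$.

The closing arc turns left by $\pi/2$ at $a'$ and at each corner that it
passes. If it passes $j\in\{0,1,2\}$ black corners, then
\[
 T(\gamma v)=\pi-\frac\pi2-\frac{j\pi}2 ,
\]
which proves the claim.

\emph{Conclusion.}
In every nonzero term of~\eqref{eq:sum-rule} the cosine is at least
$\cos(\pi\kappa/2)=\frac12\sqrt{2-n}$. Every vertex of $\partial D$ has a
neighbor outside $D$. This proves~\eqref{eq:boundary}.
\end{proof}

For $n=0$ the measure $\PP_D$ is the uniform measure on perfect matchings,
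and~\eqref{eq:string-dimers} makes $G_D$ the generating function of
alternating paths. In a uniformly random domino tiling of a rectangle, the
expected number of alternating paths with $k$ dominoes from a given white
boundary vertex to the boundary is thus at most $\sqrt2\,(1+\sqrt2)^k$.
By~\eqref{eq:lower}, no smaller growth rate holds uniformly for paths that
start in the interior.

\section{Flux sectors on the torus}
\label{sec:torus}

In this section $n=1$. The current gives Theorem~\ref{thm:torus}(i). Part
(ii) follows from the convexity of the height function for $w\le1$.

\subsection{A vanishing partition function}
\label{subsec:vanishing}

\begin{proof}[Proof of Theorem~\ref{thm:torus}\textup{(i)}]
Apply Corollary~\ref{cor:flux} with $U=D=\TT$. The left side
of~\eqref{eq:flux} is an empty sum, so $\Zt(\TT)=0$. By
Lemma~\ref{lem:half-turn}(ii), this reads
\[
 \EE_\TT[\nu^N]=0,
\]
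where $\nu\in[-2,2]$ is the common twisted weight of the non-contractible
loops and $\nu^0=1$. The integrand is $1$ when $N=0$. It is nonnegative
when $N$ is even, and at least $-2^N$ when $N$ is odd. This proves the
first assertion. With $p=\PP_\TT\{N=0\}$, it follows that
\[
 \EE_\TT[2^N]\ge p+\max\{p,2(1-p)\}\ge\tfrac43 .\qedhere
\]
\end{proof}

\subsection{Log-concavity of the sectors}
\label{subsec:sectors}

Give an edge $e$ multiplicity $m_e=2$ if it is a dimer, $m_e=1$ if it lies
on a loop, and $m_e=0$ otherwise. Covers correspond to the functions
$m\ge0$ with integer values and sum $2$ at each vertex. The weight of a
cover is $\prod_eV(m_e)$, where $V(0)=V(1)=1$, $V(2)=w$, and $V=0$ at all
other integers. For $w\le1$ the sequence $V$ is log-concave.

Fix a perfect matching $M_0$ of $\TT=\GG/\Lambda$ and a face $f_0$ of
$\GG$. Lift the cover to $\GG$. Its \emph{height function} $h$ is the
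integer function on faces that vanishes at $f_0$ and increases by
$m_e-2\cdot\one_{\{e\in M_0\}}$ across an edge $e$ whose black end is on
the left. It satisfies
\[
 h(f+z)=h(f)+k(z)\qquad(z\in\Lambda)
\]
for a homomorphism $k\in\operatorname{Hom}(\Lambda,\ZZ)\cong\ZZ^2$, the
\emph{sector} of the cover. Conversely, every such function whose
increments give $m_e\in\{0,1,2\}$ comes from a cover. The flux
of~\cite{KD} is $k/2$ plus a constant that depends on $M_0$.

Modulo $2$, the number $k(z)$ counts the crossings of the loops with a
closed dual path of class $z$. Disjoint non-contractible loops share a
primitive homology class, up to sign. Hence $k\in2\ZZ^2$ exactly when $N$
is even. We call these sectors \emph{even} and the others
\emph{fractional}. Write $Z_k$ for the total weight of sector $k$.

Log-concavity for convex height functions goes back to
Sheffield~\cite{Sheffield}. We use the discrete Pr\'ekopa--Leindler
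inequality of Klartag and Lehec~\cite{KL}, in the form on $\ZZ^q$ proved by
Halikias, Klartag and Slomka~\cite{HKS}. It states that if
$g_1,g_2,g_3,g_4:\ZZ^q\to[0,\infty)$ satisfy
\[
 g_1(x)g_2(y)\le
 g_3\Bigl(\Bigl\lfloor\frac{x+y}2\Bigr\rfloor\Bigr)\,
 g_4\Bigl(\Bigl\lceil\frac{x+y}2\Bigr\rceil\Bigr)
 \qquad(x,y\in\ZZ^q),
\]
with rounding in each coordinate, then
$\sum g_1\sum g_2\le\sum g_3\sum g_4$.

\begin{lemma}\label{lem:log-concave}
Let $0<w\le1$, $k,s\in\ZZ^2$ and $j\ge1$. If $Z_k=Z_{k+js}$, then
$Z_{k+s}\ge Z_k$.
\end{lemma}

\begin{proof}
\emph{A midpoint inequality.}
A height function in a given sector is determined by its values on a
fundamental set of faces containing $f_0$. Let $h$ and $h'$ lie in the
sectors $k'-s$ and $k'+s$. The functions $\lfloor(h+h')/2\rfloor$ and
$\lceil(h+h')/2\rceil$ both have periods $k'$ and vanish at $f_0$. Across
any edge their two increments differ by at most $1$, and they have the same
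sum as the increments of $h$ and $h'$. Since $V$ is log-concave, the
product of their weights is at least the product of the weights of $h$ and
$h'$. The Pr\'ekopa--Leindler inequality gives
\begin{equation}\label{eq:midpoint}
 Z_{k'-s}\,Z_{k'+s}\le Z_{k'}^2\qquad(k'\in\ZZ^2).
\end{equation}

\emph{No empty sectors.}
We may assume $Z_k>0$. Take height functions $h$ and $h'$ in the sectors
$k$ and $k+js$, and let $0\le i\le j$. The real function
$h+\frac ij(h'-h)$ has the integer periods $k+is$. Its increments lie in
the allowed intervals, whose endpoints are integers. Its integer part is
therefore the height function of a cover in sector $k+is$.

Thus $(Z_{k+is})_{0\le i\le j}$ is positive, and it is log-concave
by~\eqref{eq:midpoint}. Its minimum is attained at an endpoint.
\end{proof}

\subsection{Reflections of the sectors}

\begin{proof}[Proof of Theorem~\ref{thm:torus}\textup{(ii)}]
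We show that each even sector has two fractional neighbors of at least its
weight, and that each fractional sector is used at most twice. Summing over
the even sectors then gives
$2\,\PP\{N\text{ even}\}\le2\,\PP\{N\text{ odd}\}$.

\emph{The honeycomb lattice.}
The edges have three directions. A straight closed dual path crosses $L$
edges of one direction $i$, with their black ends on the same side. Let
$p_i$ be their total multiplicity. It is the same for the $L$ parallel
paths, and it determines the corresponding period of $h$. The
multiplicities of all edges add up to $2L^2$, so $p_1+p_2+p_3=2L$. Sectors
correspond to such integer triples, and a sector is even exactly when all
$p_i$ are even.

Reflections in the lines containing the edges preserve the colors and
permute the $p_i$. If an even sector has $p_i>p_j$, exchanging these two
coordinates does not change its weight. By Lemma~\ref{lem:log-concave},
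replacing $(p_i,p_j)$ by $(p_i-1,p_j+1)$ gives a fractional sector of at
least the same weight. Since $3$ does not divide $2L$, at least two of the
three pairs of coordinates are unequal. A fractional sector has exactly two
odd coordinates, so it arises from at most two even sectors.

\emph{The square lattice.}
A closed dual staircase between a black diagonal and an adjacent white
diagonal crosses $2L$ edges. Let $p_1$ and $p_2$ be their total
multiplicities for the two diagonal directions, in each case with the black
diagonal on a fixed side. Sectors correspond to integer pairs $(p_1,p_2)$,
and a sector is even exactly when both coordinates are even.

The $L$ vertices of a black diagonal carry total multiplicity $2L$.
Reflection in this diagonal therefore replaces the corresponding $p_i$ by
$2L-p_i$ and fixes the other coordinate. Since $L$ is odd, an even sector
has $p_1\ne L$ and $p_2\ne L$. By Lemma~\ref{lem:log-concave}, moving either
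coordinate one step toward $L$ gives a fractional sector of at least the
same weight. That sector has exactly one odd coordinate, so it arises from
at most two even sectors.
\end{proof}

\section{Confinement at large fugacity}
\label{sec:peierls}

It remains to treat $w>d-1$. We use a Peierls argument in which the paths
are counted inside a fixed cover.

\begin{lemma}\label{lem:peierls}
Let $w>d-1$, let $D$ be a tileable set in $\GG$ or in a torus, and let
$a\in D$ be white. For every integer $k_0\ge1$,
\[
 \sum_{\substack{\gamma\text{ from }a\\ k(\gamma)\ge k_0}}
 \frac{Z(D\setminus\gamma)}{Z(D)}
 \le\frac1{w-d+1}\Bigl(\frac{d-1}{w}\Bigr)^{k_0-1}.
\]
\end{lemma}

\begin{proof}
Fix a cover of $D$ and count the strings $\gamma$ from $a$ with
$k(\gamma)=k$ for which $E_\gamma$ occurs. Each $u_i$ is the dimer partner
of $v_i$, and there are at most $d-1$ choices for $v_{i+1}$. So there are
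at most $(d-1)^{k-1}$ such strings. By~\eqref{eq:string-dimers} the sum is
at most $\sum_{k\ge k_0}(d-1)^{k-1}w^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
A string that ends at distance at least $r$ from $a$ has
$k(\gamma)\ge(r+1)/2$. Apply Lemma~\ref{lem:peierls}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}\textup{(iii)}]
Let $\varepsilon$ be the right side of the asserted bound, and let
$D\subset\TT$ be tileable. Since $n=1$, a cycle $\lambda$ is a loop of the
cover with probability $Z(D\setminus\lambda)/Z(D)$. Opening a
non-contractible cycle at a white vertex gives a string with the same
vertices and with $k(\gamma)\ge\ell/2$. Summing Lemma~\ref{lem:peierls}
over the white vertices shows that $\EE_D[N]\le\varepsilon$.

Given that $\lambda$ is a loop, the rest of the cover has law
$\PP_{D\setminus\lambda}$. By induction on $j$, for every tileable $D$,
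\[
 \EE_D\bigl[N(N-1)\cdots(N-j+1)\bigr]\le\varepsilon^j .
\]
Hence $\EE_\TT[2^N]=\sum_{j\ge0}\EE_\TT\binom Nj\le e^{\varepsilon}$.
\end{proof}

\end{document}
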